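\documentclass{article}
\usepackage{amsmath,amssymb,theorem}

\newenvironment{proof}{\noindent\textbf{Proof\ }}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
{\theorembodyfont{\rmfamily}\newtheorem{example}[theorem]{Example}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}

\begin{document}

\title{Causal operations and local Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  This paper determines, to all orders of perturbation theory, which localized
  unitary operations on free scalar fields are compatible with relativistic
  causality. We work on Minkowski space of dimension at least 4, with arbitrary
  masses. We show that an operation in a double cone that cannot be used to
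  signal between spacelike separated regions of the distant past and distant
  future is the scattering operator of a local Lagrangian supported in the same
  double cone. We then classify such operations by Lagrangians modulo
  divergences and field equations. No interpolating field, off-shell extension,
  or family of switching functions is assumed.
\end{abstract}

\section{Introduction}

We show that a perturbative scattering operator that respects causality comes
from a local Lagrangian. We begin with the definitions needed to say this
precisely.

\begin{definition}
  Spacetime is $\R^d$ with $d\geqslant 4$, with the product
  $x\cdot y=x^0y^0-x^1y^1-\cdots-x^{d-1}y^{d-1}$, extended bilinearly to $\C^d$.
  We fix a \textbf{double cone} $O=\{x:|x^0|+|\mathbf{x}|<\rho\}$. The free
  fields are Hermitian scalar fields $\varphi_1,\ldots,\varphi_N$ on Fock space,
  with any non-negative masses.
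\end{definition}

We write $P_a$ for the Klein--Gordon operator of $\varphi_a$ and $E_a$ for the
difference of its retarded and advanced Green operators, so that
$P_a\varphi_a=0$ and $[\varphi_a(f),\varphi_b(g)]=-i\delta_{ab}\int fE_ag$. The
causal future and past of a set $K$ are $J^+(K)$ and $J^-(K)$.

\begin{definition}
  A \textbf{kernel} of degree $n$ is a distribution $h$ with compact support in
  $O^n$ such that the orders of the distributions
  $(\partial_{x_1}+\cdots+\partial_{x_n})^\beta h$ are bounded independently of
  the multi-index $\beta$. A \textbf{Wick polynomial} in $O$ is a finite sum of
  operators
  \[ \int h(x_1,\ldots,x_n)\,
     \wick{\varphi_{a_1}(x_1)\cdots\varphi_{a_n}(x_n)}\,dx_1\cdots dx_n \]
  where $h$ is a kernel. We write $\mathcal A(O)$ for the space of Wick
  polynomials in $O$.
\end{definition}

So a kernel can be very singular in the differences $x_i-x_j$, but is smooth
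under simultaneous translation of all the points. The space $\mathcal A(O)$
contains all polynomials in smeared fields, all smeared composite fields, and all
their renormalized time-ordered products. Most of its elements are not local in
any sense, apart from lying in $O$. They all preserve a common dense domain
(lemma \ref{domain}), so they can be multiplied.

\begin{definition}
  \label{causal}An \textbf{operation} in $O$ is a formal power series
  $S=1+\lambda S_1+\lambda^2S_2+\cdots$ with coefficients in $\mathcal A(O)$. It
  is called \textbf{unitary} if $S^*S=1$. It is called \textbf{causal} if there
  is some $\tau\geqslant\rho$ such that
  \[ [S^{-1}\varphi_a(f)S,\varphi_b(g)]=0 \]
  for all $a,b$, whenever $f$ has compact support in $x^0>\tau$, $g$ has compact
  support in $x^0<-\tau$, and their supports are spacelike separated.
\end{definition}

Here $\varphi_b(g)$ is an incoming field and $S^{-1}\varphi_a(f)S$ is an outgoing
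one. If they did not commute, then by switching on a source in the support of $g$
one could change the result of a measurement in the support of $f$, and so signal
faster than light. The condition only involves fields far away from $O$.

\begin{definition}
  A \textbf{Lagrangian} in $O$ is a polynomial in the fields and their
  derivatives with coefficients in $C_c^\infty(O)$. We write $\mathcal L(O)$ for
  the space of these. A Lagrangian is called \textbf{trivial} if it is a sum of
  derivatives of elements of $\mathcal L(O)$ and of multiples of derivatives of
  the $P_a\varphi_a$.
\end{definition}

The scattering operator of a Lagrangian depends on a choice of renormalized
time-ordered products $T_n$, which is essentially a Feynman measure in the
terminology of Borcherds \cite{Borcherds}. These were constructed by Epstein and
Glaser \cite{EG}; see also \cite{BF,DFKR}. We fix a translation invariant choice.
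The $T_n$ are symmetric multilinear maps on compactly supported Lagrangians, and
we put $S(L)=\sum_n i^nT_n(L,\ldots,L)/n!$ when the coefficients of $L$ are formal
power series without constant term. We use only the following properties.
\begin{itemize}
  \item Normalization: $T_0=1$ and $T_1(L)=\int\wick{L}$.

  \item Wick expansion: if $L_j=b_jA_j$ for test functions $b_j$ and monomials
  $A_j$ in the fields and their derivatives, then $T_n(L_1,\ldots,L_n)$ is a
  finite sum of terms
  $\int t(x_1,\ldots,x_n)\prod b_j(x_j)\,\wick{\prod A_j'(x_j)}$. Here $t$ is a
  translation invariant distribution and the $A_j'$ are monomials, all
  independent of the $b_j$.

  \item Unitarity: $S(L)$ is unitary if $L$ is real.

  \item Factorization: $S(A+B+C)=S(A+B)S(B)^{-1}S(B+C)$ if the support of $A$
  does not meet the causal past of the support of $C$.
\end{itemize}
It follows easily that $S(L)$ is a causal operation (lemma \ref{easy}). Our main
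result is that there are no others.

\begin{theorem}
  \label{main}An operation $S$ in $O$ is causal if and only if $S=S(L)$ for some
  $L\in\lambda\mathcal L(O)[[\lambda]]$. If $S$ is unitary then $L$ can be taken
  to be real. If $\mathcal L_0$ is any complement to the trivial Lagrangians in
  $\mathcal L(O)$, then $L\mapsto S(L)$ is a bijection from
  $\lambda\mathcal L_0[[\lambda]]$ to the causal operations in $O$.
\end{theorem}

The question of which operations on a quantum field are causal goes back to
Sorkin \cite{Sorkin}, who found that being localized in a bounded region does not
stop an operation from transmitting signals faster than light. Beckman,
Gottesman, Nielsen, and Preskill \cite{BGNP} asked whether causal operations can
be carried out by local means, and found non-unitary counterexamples for
bipartite systems. There are positive answers for one-way signalling \cite{ESW}
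and, using auxiliary systems, for unitary operators on lattices \cite{ANW}. These
rely on a decomposition into tensor factors at each site, which a quantum field
does not have.

For quantum fields, Bostelmann, Fewster, and Ruep \cite{BFR} proved that the
operations obtained from local couplings, in the framework of Fewster and Verch
\cite{FV}, are causal. The converse problem is to decide whether every causal
operation arises from a local coupling. The results on it that we know of concern
special families. Borsten, Jubb, and Kells \cite{BJK} and Jubb \cite{Jubb} gave
criteria for causality, and Jubb argued that among unitary kicks built from
smeared fields only the linear ones are causal. Mandrysch and Navascu\'es
\cite{MN} realized Gaussian measurements of smeared fields by local couplings.
Theorem \ref{main} settles the problem for unitary operations in the sense of
definition \ref{causal}, and shows that no auxiliary fields are needed.

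The theorem is also a precise form, for interactions confined to a bounded
region, of Weinberg's ``folk theorem'' \cite{W79} that local Lagrangians give the
most general perturbative S-matrix allowed by general principles. The classical
derivations of Lagrangians from causality start with much more than an S-matrix.
Bogoliubov and Shirkov \cite{BS} and Epstein and Glaser \cite{EG} start with a
family of operators $S(g)$ that depends causally on an arbitrary switching
function $g$, and Steinmann \cite{Steinmann} starts with the retarded products of
an interpolating field. In each case the data already say what happens at each
point inside the interaction region. We start with one operator, and have to
recover the points.

The method comes from Borcherds's proof \cite[section 2]{Borcherds} that
renormalizations act simply transitively on Feynman measures. (An earlier form of
this argument is in Popineau and Stora \cite{PS}.) He compares two Feynman
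measures in the lowest degree where they differ, shows that the difference is
local, and removes it by a local correction. We compare $S$ with $S(L)$ in the
same way. For Feynman measures the locality of the difference is immediate, since
the Gaussian condition determines them away from the diagonal. For operations it
is the main difficulty, and is the content of the following theorem.

\begin{theorem}
  \label{linear}Suppose that $H\in\mathcal A(O)$ and $\tau\geqslant\rho$, and
  that $[[H,\varphi_a(f)],\varphi_b(g)]=0$ for all $a,b$ and all $f,g$ as in
  definition \ref{causal}. Then $H=\int\wick{L}$ for some $L\in\mathcal L(O)$.
\end{theorem}

The proof has three steps. The operator $H$ is given by holomorphic amplitudes on
products of complex mass shells. In section \ref{lines} we show that causality
makes these polynomial along certain lines. The lines are the momentum shifts of
Britto, Cachazo, Feng, and Witten \cite{BCFW}, and the argument is a version of
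the usual derivation of forward dispersion relations \cite{GGT}. In section
\ref{fibers} we deduce that the amplitudes are polynomials when the total momentum
is fixed, by a counting argument of the kind used by Siegel \cite{Siegel} for
meromorphic functions. In section \ref{couplings} we show that the coefficients of
these polynomials can be taken to be Fourier transforms of test functions in $O$,
using the division theorem of Ehrenpreis, Malgrange, and Palamodov. Section
\ref{induction} proves theorem \ref{main}, and the last section gives some
examples.

All our results are about formal power series, and we say nothing about
convergence. We do not treat general non-unitary channels, gauge fields, curved
spacetimes, or dimensions 2 and 3. We also do not prove Weinberg's statement for
translation invariant S-matrices, to which definition \ref{causal} does not apply.

\section{\label{lines}Amplitudes}

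We attach an amplitude to each kernel, and work out what causality says about it.

Fix $a_1,\ldots,a_n$, and write $m_j$, $P_j$, $E_j$ for the mass and the
operators belonging to $\varphi_{a_j}$. Put
\[ X=\{(p_1,\ldots,p_n)\in(\C^d)^n: p_j^2=m_j^2\text{ for all }j\},\qquad
   q=p_1+\cdots+p_n . \]
Each factor of $X$ is a smooth quadric or a quadric cone of dimension at least 3,
so $X$ is an irreducible normal affine variety. We write $R$ for its coordinate
ring, which is an algebra over the polynomial ring $\C[q]$, and $X_q$ for the
fiber over a value $q$ of the total momentum.

\begin{definition}
  The \textbf{amplitude} of a kernel $h$ is the restriction to $X$ of the entire
  function $F(p)=\int h(x)e^{i\sum p_j\cdot x_j}dx$.
\end{definition}

Choose a closed double cone $K=\{|x^0|+|\mathbf x|\leqslant\rho'\}$ with
$\rho'<\rho$ such that $h$ is supported in the interior of $K^n$, and put
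$\|y\|=\max_{x\in K}|y\cdot x|$. This is a norm on $\R^d$. Let $M$ bound the orders
of all the distributions $(\sum\partial_{x_j})^\beta h$. Applying the Paley--Wiener
estimate to each of them gives, for every $k$,
\begin{equation}
  \label{pw}|F(p)|\leqslant C_k(1+|p|)^M(1+|q|)^{-k}\exp\sum_j\|\im p_j\| .
\end{equation}
We always symmetrize the kernels of a Wick polynomial under simultaneous
permutations of the points $x_j$ and the indices $a_j$.

\begin{lemma}
  \label{domain}Wick polynomials preserve the space of vectors that have a finite
  number of particles and lie in the domain of every power of the energy. A Wick
  polynomial is zero if and only if all its amplitudes vanish.
\end{lemma}

\begin{proof}
  Expand in creation and annihilation operators, and consider a term that creates
  particles of total energy $\omega$ and annihilates particles of total energy
  $\omega'$. Its integral kernel is a multiple of $F$ at real points of $X$. There
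  we have $|p|\leqslant C(\omega+\omega')$ and
  $1+\omega\leqslant(1+\omega')(1+|q|)$. So by (\ref{pw}), for every $l$ there is
  an $l'$ such that $(1+\omega)^l(1+\omega')^{-l'}F$ is square integrable over the
  mass shells. This proves the first statement.

  The normal ordered expansion of an operator is unique, so the operator vanishes
  exactly when its amplitudes vanish at the real points of $X$. A holomorphic
  function on the irreducible variety $X$ that vanishes on the real points near
  one smooth real point is zero.
\end{proof}

From now until the end of section \ref{couplings}, $H$ satisfies the hypothesis of
theorem \ref{linear}, and $h$ is one of its kernels, of degree $n\geqslant2$, with
amplitude $F$.

\begin{definition}
  A \textbf{shift line} is a line in $X$ of the form
  \[ z\mapsto(p_1,\ldots,p_i+z\nu,\ldots,p_j-z\nu,\ldots,p_n), \]
  where $i\neq j$ and $\nu\in\C^d$ is non-zero with
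  $\nu^2=\nu\cdot p_i=\nu\cdot p_j=0$.
\end{definition}

The total momentum is constant on a shift line.

\begin{lemma}
  \label{shift}The restriction of $F$ to any shift line is a polynomial in $z$ of
  degree at most $M$.
\end{lemma}

\begin{proof}
  We may take $i=1$ and $j=2$. Fix complex on-shell momenta $p_3,\ldots,p_n$, and
  for smooth functions $u,v$ put
  \[ b(u,v)=\int h(x)\,u(x_1)v(x_2)\,
     e^{i(p_3\cdot x_3+\cdots+p_n\cdot x_n)}dx . \]
  Up to a non-zero constant, $b(E_1f,E_2g)$ is an amplitude of degree $n-2$ of the
  double commutator of $H$ with $\varphi_{a_1}(f)$ and $\varphi_{a_2}(g)$. This
  double commutator does not depend on the order of the two fields. So by lemma
  \ref{domain},
  \begin{equation}
    \label{vanish}b(E_1f,E_2g)=0
  \end{equation}
  whenever the supports of $f$ and $g$ are spacelike separated, one lying in
  $x^0>\tau$ and the other in $x^0<-\tau$.

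  Let $\chi_+$ and $\chi_-$ be smooth functions of $x^0$ that increase from 0 to
  1, with derivatives supported in $x^0>\tau$ and in $x^0<-\tau$ respectively, and
  constant outside a compact interval. Any smooth solution of $P_ju=0$ satisfies
  $u=E_j[P_j,\chi_\pm]u$. For arbitrary smooth $u,v$ define
  \[ \gamma(u,v)=b(E_1[P_1,\chi_+]u,\;E_2[P_2,\chi_-]v). \]
  This is a distribution in two points $x,y$. It has compact support, because
  $J^+(K)\cup J^-(K)$ meets each time slab in a compact set. It agrees with $b$ on
  solutions. By (\ref{vanish}), $x-y$ lies in the closed future light cone at
  every point of its support.

  Suppose first that $\nu$ is real and future pointing. The functions
  $e^{i(p_1+z\nu)\cdot x}$ and $e^{i(p_2-z\nu)\cdot y}$ are solutions for all $z$.
  So the restriction of $F$ to the shift line is the Fourier transform of the
  push-forward of $\gamma e^{ip_1\cdot x+ip_2\cdot y}$ under the map
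  $\nu\cdot(x-y)$. This push-forward is a distribution on $\R$ supported in
  $[0,\infty)$. Exchanging $\chi_+$ and $\chi_-$ shows that the same function of
  $z$ is the Fourier transform of a distribution supported in $(-\infty,0]$. Using
  $b$ itself shows that it is the Fourier transform of a distribution of order at
  most $M$. These three distributions are equal, so they are supported at 0 and
  the function is a polynomial of degree at most $M$.

  Now fix one real future pointing null vector $\nu_0$, and complex on-shell
  $p_1,p_2$ orthogonal to it. The $(M+1)$st derivative in $z$ of
  \[ F(\Lambda(p_1+z\nu_0),\Lambda(p_2-z\nu_0),p_3,\ldots,p_n) \]
  is holomorphic in $\Lambda\in SO_d(\C)$. We have shown that it vanishes when
  $\Lambda$ is in the identity component of the real Lorentz group, so it vanishes
  for all $\Lambda$. As $SO_d(\C)$ is transitive on non-zero complex null vectors,
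  this covers every shift line.
\end{proof}

\section{\label{fibers}Amplitudes at fixed total momentum}

We show that there are enough shift lines to force $F$ to be a polynomial on a
general fiber $X_q$.

We use some standard facts about a dominant morphism $V\to Z$ of irreducible
complex affine varieties, where ``general'' means ``over a non-empty Zariski open
subset of $Z$''. The general fiber is reduced, and is normal if $V$ is. Finitely
many functions on $V$ that are linearly independent over the function field
$\C(Z)$ are linearly independent as functions on the general fiber. The general
fiber is irreducible if and only if $\C(Z)$ is algebraically closed in $\C(V)$, so
this property is preserved by composition.

The map taking $p\in X$ to $(q,p_3,\ldots,p_n)$ has as its general fiber a smooth
affine quadric of dimension $d-2\geqslant2$, which is irreducible. The projection
from $(q,p_3,\ldots,p_n)$ to $q$ also has irreducible fibers. So the general fiber
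$X_q$ is irreducible and normal.

Let $X^\circ$ be the set of points of $X$ such that any two of the $p_j$ span a
non-degenerate plane and any three of them are linearly independent. It is Zariski
open and not empty.

\begin{lemma}
  \label{span}At any point $p\in X^\circ$ the variety $X$ is smooth, the map $q$
  is a submersion, and the directions of the shift lines through $p$ span the
  tangent space of the fiber.
\end{lemma}

\begin{proof}
  We identify covectors with $n$-tuples $(\xi_1,\ldots,\xi_n)$ of vectors. The
  linear combinations of the differentials of the functions $p_j^2$ and of the
  components of $q$ are the covectors with $\xi_j=\xi+c_jp_j$. Such a covector is
  zero only if $\xi$ and all $c_j$ are zero, which proves the first two
  statements.

  Suppose that a covector vanishes on all shift directions. The orthogonal
  complement of $p_i$ and $p_j$ is non-degenerate of dimension at least 2, so is
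  spanned by null vectors. Therefore $\xi_i-\xi_j$ is a linear combination of $p_i$
  and $p_j$. In other words, any two of the lines $\xi_j+\C p_j$ meet. Three lines
  that meet in pairs either lie in a plane or pass through one point, and the
  first case is excluded as their directions are independent. So all the lines
  pass through the point $\xi$ where the first two meet. The covector then has the
  form $\xi_j=\xi+c_jp_j$, and so vanishes on the tangent space of the fiber.
\end{proof}

\begin{lemma}
  \label{siegel}If $Y=X_q$ is irreducible and normal and meets $X^\circ$, then the
  restriction of $F$ to $Y$ is a polynomial.
\end{lemma}

\begin{proof}
  Let $r$ be the dimension of $Y$. Let $V_k$ be the space of functions on $Y$ that
  are restrictions of entire functions and are polynomials of degree at most $k$ on
  every shift line in $Y$. Then $V_kV_l\subset V_{k+l}$, the linear coordinates lie
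  in $V_1$, and $F\in V_M$ by lemma \ref{shift}. We first show that
  \begin{equation}
    \label{dimension}\dim V_k\leqslant(k+1)^r .
  \end{equation}

  Choose a point $p^0\in Y\cap X^\circ$, and shift directions $v_1,\ldots,v_r$
  forming a basis of the tangent space of $Y$ there. Each extends to a holomorphic
  family $v_\alpha(p)$ of shift directions near $p^0$, as we see by taking a
  holomorphic orthonormal frame for the orthogonal complement of $p_i$ and $p_j$.
  Take local coordinates $w_\alpha$ on $Y$ centered at $p^0$ such that
  $\partial/\partial w_\alpha=v_\alpha$ at $p^0$. Any $G\in V_k$ satisfies
  \[ \Bigl(\frac{d}{dz}\Bigr)^{k+1}G(p+zv_\alpha(p))\Big|_{z=0}=0 . \]
  This is a linear differential equation on $Y$ of order $k+1$ with holomorphic
  coefficients, and its principal part at $p^0$ is
  $(\partial/\partial w_\alpha)^{k+1}$. If $G\neq0$ then its Taylor series at $p^0$
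  is non-zero, because $Y$ is irreducible. The terms of lowest degree in the
  equation show that the lowest homogeneous part of this series is killed by
  $(\partial/\partial w_\alpha)^{k+1}$. So it has degree at most $k$ in each
  $w_\alpha$. The lowest homogeneous parts of elements of $V_k$ span a space of the
  same dimension as $V_k$, and this proves (\ref{dimension}).

  Choose linear coordinates $y_1,\ldots,y_r$ that are algebraically independent on
  $Y$. There are $(l+1)^{r+1}$ monomials in $F,y_1,\ldots,y_r$ with all exponents at
  most $l$, and they lie in $V_{l(M+r)}$. For large $l$ they are linearly dependent
  by (\ref{dimension}). So $F$ satisfies a non-trivial polynomial equation with
  coefficients in the coordinate ring of $Y$.

  This equation defines an algebraic subset of $Y\times\C$ of dimension $r$. The
  graph of $F$ is a closed irreducible analytic subset of it of the same dimension,
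  so is one of its irreducible components and is algebraic. The projection from the
  graph to the normal variety $Y$ is a bijective morphism, so is an isomorphism by
  Zariski's main theorem. Hence $F$ is a regular function on $Y$.
\end{proof}

\begin{lemma}
  \label{uniform}There are monomials $e_1,\ldots,e_s\in R$, a non-zero polynomial
  $\delta_0(q)$, and holomorphic functions $c_\alpha$ on the set
  $\delta_0(q)\neq0$, with the following property. Whenever $\delta_0(q)\neq0$, the
  fiber $X_q$ is irreducible and meets $X^\circ$, the $e_\alpha$ are linearly
  independent on it, and on it
  \[ F=\sum_\alpha c_\alpha(q)e_\alpha . \]
\end{lemma}

\begin{proof}
  For each $D$, choose from the monomials of degree at most $D$ a basis
  $e_1,\ldots,e_s$ for the vector space over $\C(q)$ that they span. There is a
  non-empty Zariski open set $U_D\subset\C^d$ over which the fibers satisfy the
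  hypotheses of lemma \ref{siegel} and the $e_\alpha$ restrict to a basis of the
  polynomial functions of degree at most $D$ on each fiber. Let $B_D$ be the set of
  $q\in U_D$ for which $F$ is such a polynomial on $X_q$. By lemma \ref{siegel} the
  union of the $B_D$ contains the intersection of the $U_D$. So by Baire's theorem
  some $B_D$ is dense in a non-empty open set. We fix this $D$.

  Over a small ball $B$ around any point of $U_D$ we can choose $s$ holomorphic
  sections of $X^\circ\to\C^d$ on which the matrix of values of the $e_\alpha$ is
  invertible. There are then unique holomorphic functions $c_\alpha$ on $B$ such
  that $F-\sum c_\alpha e_\alpha$ vanishes on these sections. For $q\in B$, this
  difference vanishes on $X_q$ exactly when $q\in B_D$. The part of $X^\circ$ over
  $B$ is a connected manifold, as it maps to $B$ by a submersion with non-empty
  connected fibers. If $B_D$ is dense in some open subset of $B$, then the
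  difference vanishes on an open subset of this manifold and so on all of it, and
  $B\subset B_D$. Therefore the interior of $B_D$ is non-empty and closed in the
  connected set $U_D$, and $B_D=U_D$. The $c_\alpha$ agree on overlaps by
  uniqueness. Finally we take for $\delta_0$ any non-zero polynomial vanishing
  outside $U_D$.
\end{proof}

\section{\label{couplings}Existence of coupling functions}

We now turn the coefficients $c_\alpha$ into coupling functions, and so prove
theorem \ref{linear}. We write $\mathcal P$ for the space of entire functions
$\hat b(q)=\int b(x)e^{iq\cdot x}dx$ with $b\in C_c^\infty(O)$. It is a module over
$\C[q]$. The Lagrangians of degree $n$ give exactly the amplitudes that are
symmetrizations of finite sums $\sum\hat b(q)e(p)$ with $\hat b\in\mathcal P$ and
$e\in R$.

There are two difficulties. The estimate (\ref{pw}) involves the imaginary parts
of the separate momenta rather than that of their sum, and the $c_\alpha$ may have
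poles. The first is dealt with by the next lemma, which uses the fact that a double
cone is an intersection of slabs bounded by null hyperplanes.

\begin{lemma}
  \label{estimate}There is a non-zero polynomial $\delta(q)$ and there are
  $\hat b_\alpha\in\mathcal P$ such that
  $\delta(q)F=\sum\hat b_\alpha(q)e_\alpha$ on $X$.
\end{lemma}

\begin{proof}
  The double cone $K$ is the intersection of the slabs $|\nu\cdot x|\leqslant\rho'$,
  where $\nu=(1,\mathbf n)$ runs through the real null vectors with $\nu^0=1$. By
  compactness, finitely many of these slabs have as their intersection a compact
  subset of $O$. Let $\delta_1$ be the product of $\delta_0$ and the linear forms
  $\nu\cdot q$ for these finitely many $\nu$. Fix one such $\nu$, and put
  \[ \Sigma=\{q\in\C^d:\im q\in\R\nu,\ \delta_1(q)\neq0\}. \]

  We first find, over each $q\in\Sigma$, a point of $X$ at which (\ref{pw}) has the
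  right exponent. Put $\bar\nu=(1,-\mathbf n)$, and write vectors as
  $v=v^+\nu+v^-\bar\nu+v_\perp$ with $v_\perp$ orthogonal to $\nu$ and $\bar\nu$.
  Choose real on-shell $p_3,\ldots,p_n$ so that $q'=q-p_3-\cdots-p_n$ satisfies
  $\nu\cdot q'\neq0$. (If $n=2$ this holds because $\delta_1(q)\neq0$.) Then $q'^-$
  is real and non-zero, and $q'_\perp$ is real. As $d\geqslant4$, there is a real
  vector $\epsilon$ with $\epsilon^2=-1$ orthogonal to $\nu$, $\bar\nu$, and
  $q'_\perp$. Put
  \[ p_1=a\nu+im_1\epsilon,\qquad p_2=q'-p_1,\qquad
     a=q'^+-\frac{m_2^2-m_1^2+|q'_\perp|^2}{4q'^-}. \]
  Then $p_1^2=m_1^2$ and $p_2^2=4(q'^+-a)q'^--|q'_\perp|^2+m_1^2=m_2^2$, so
  $p\in X_q$. Also $\im p_1=\im q+m_1\epsilon$ and $\im p_2=-m_1\epsilon$. Since
  $\|\epsilon\|=\rho'$, this point satisfies
  \begin{equation}
    \label{good}\sum_j\|\im p_j\|<\|\im q\|+2\rho'm_1+1 .
  \end{equation}

  Let $W$ be the set of points of $X^\circ$ satisfying (\ref{good}). It is open and
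  semialgebraic. For $q\in\Sigma$ its fiber $W_q$ is not empty, since
  $X^\circ\cap X_q$ is dense in $X_q$. As $X_q$ is irreducible, the $e_\alpha$ are
  linearly independent on $W_q$. Define
  \[ \mu(q)=\sup\Bigl\{|c|:c\in\C^s,\ \Bigl|\sum c_\alpha e_\alpha(p)\Bigr|
     \leqslant(1+|p|)^M\text{ for all }p\in W_q\Bigr\}. \]
  We can choose $s$ points of $W_q$ at which the matrix of values of the $e_\alpha$
  is invertible, and by lemma \ref{span} these extend to local sections of $W$. So
  $\mu$ is finite and locally bounded on $\Sigma$. It is semialgebraic by the
  Tarski--Seidenberg theorem. The supremum of $\mu$ over the compact set of
  $q\in\Sigma$ with $|q|\leqslant t$ and $|\delta_1(q)|\geqslant1/t$ is therefore a
  finite semialgebraic function of $t$ for large $t$, and so is bounded by a power
  of $t$ \cite[section 2.6]{BCR}. This gives
  \[ \mu(q)\leqslant C\bigl(1+|q|+|\delta_1(q)|^{-1}\bigr)^l \]
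  for some integer $l$, which we take to be the same for all our $\nu$.

  Put $\delta=\delta_1^{l+1}$ and $a_\alpha=\delta c_\alpha$. We have
  $\|y\nu\|=\rho'|y|$ for real $y$. So (\ref{pw}), (\ref{good}), and the bound on
  $\mu$ show that for every $k$ and every $q\in\Sigma$ with $\im q=y\nu$,
  \[ |a_\alpha(q)|\leqslant C_k'\,|\delta_1(q)|\,(1+|q|)^{-k}e^{\rho'|y|}. \]
  Hence $a_\alpha$ becomes continuous on $\R^d+i\R\nu$ if we define it to be 0 where
  $\delta_1$ vanishes. It is rapidly decreasing on $\R^d$, so there it is the Fourier
  transform of a smooth function
  \[ b_\alpha(x)=(2\pi)^{-d}\int_{\R^d}a_\alpha(q)e^{-iq\cdot x}dq , \]
  which does not depend on $\nu$. If $q$ is real and $\delta_1(q)\neq0$, then
  $a_\alpha(q+z\nu)$ is continuous in $z$ and holomorphic outside a finite set, so is
  entire. We can therefore move the integral to $\R^d+iy\nu$, which gives
  $|b_\alpha(x)|\leqslant Ce^{\rho'|y|+y\nu\cdot x}$ for all real $y$. So $b_\alpha$
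  vanishes outside the slab $|\nu\cdot x|\leqslant\rho'$.

  As this holds for each of our vectors $\nu$, we have $b_\alpha\in C_c^\infty(O)$.
  The functions $\hat b_\alpha$ and $\delta c_\alpha$ are holomorphic on the connected
  set $\delta\neq0$ and agree at its real points, so they are equal. The identity in
  the lemma now holds on a dense subset of $X$ by lemma \ref{uniform}, and so holds
  everywhere.
\end{proof}

It remains to cancel the factor $\delta$. We cannot just divide the $\hat b_\alpha$
by it, since the $e_\alpha$ may become dependent on special fibers. We use the
following result, which holds for any open convex set $O$.

\begin{theorem}
  \label{division}\textup{(Ehrenpreis \cite{Ehrenpreis}, Malgrange \cite{Malgrange},
  Palamodov \cite{Palamodov})} The module $\mathcal P$ is flat over $\C[q]$. If an
  element of $\mathcal P$ vanishes on an algebraic subset $Z$ of $\C^d$, then it lies
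  in $I(Z)\mathcal P$, where $I(Z)$ is the ideal of all polynomials vanishing on $Z$.
\end{theorem}

For a finitely generated $R$-module $\mathcal M$ we write $\mathcal M^{\rm an}$ for
the associated coherent analytic sheaf on $X$. The next lemma holds for all
$n\geqslant0$.

\begin{lemma}
  \label{injective}For every finitely generated $R$-module $\mathcal M$, the natural
  map
  \[ \mathcal P\otimes_{\C[q]}\mathcal M\longrightarrow\Gamma(X,\mathcal M^{\rm an}) \]
  is injective.
\end{lemma}

\begin{proof}
  The left side is a right exact functor of $\mathcal M$ and the right side is a left
  exact one. So if the lemma holds for a submodule of $\mathcal M$ and for the quotient,
  it holds for $\mathcal M$. Since $\mathcal M$ has a finite filtration whose quotients
  have the form $R/\mathfrak p$ with $\mathfrak p$ prime, we can assume that
  $\mathcal M$ is the coordinate ring of an irreducible subvariety $V$ of $X$. Let $Z$
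  be the closure of $q(V)$.

  Suppose that $x=\sum a_\alpha\otimes f_\alpha$ gives the zero function on $V$. Number
  the $f_\alpha$ so that $f_1,\ldots,f_t$ are a maximal subset linearly independent over
  $\C(Z)$. There is a polynomial $g\in\C[q]$, not in $I(Z)$, such that each $gf_\alpha$
  is a combination of $f_1,\ldots,f_t$ over $\C[q]$. So
  $gx=\sum_{\beta\leqslant t}a'_\beta\otimes f_\beta$ with $a'_\beta\in\mathcal P$, and
  $\sum a'_\beta(q)f_\beta$ vanishes on $V$. As $f_1,\ldots,f_t$ are linearly independent
  on the general fiber of $V\to Z$, the $a'_\beta$ vanish on $Z$. By theorem
  \ref{division} they lie in $I(Z)\mathcal P$, and $I(Z)$ kills $\mathcal M$, so $gx=0$.
  Multiplication by $g$ is injective on the integral domain $\mathcal M$, and so by
  flatness it is injective on $\mathcal P\otimes_{\C[q]}\mathcal M$. Therefore $x=0$.
\end{proof}

\noindent\textbf{Proof of theorem \ref{linear}\ }
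The term of degree 0 of $H$ is a constant, which is the integral of a test function in
$O$. A kernel of degree 1 has all its derivatives of bounded order, so is smooth. So
these two terms already come from Lagrangians.

For a kernel of degree $n\geqslant2$ we apply lemma \ref{injective} to
$\mathcal M=R/\delta R$. By lemma \ref{estimate}, the element
$\sum\hat b_\alpha\otimes e_\alpha$ maps to the class of $\delta F$, which is zero
because $F$ is holomorphic on all of $X$. So in $\mathcal P\otimes_{\C[q]}R$ we have
\[ \sum_\alpha\hat b_\alpha\otimes e_\alpha=\delta\sum_\beta\hat b'_\beta\otimes e'_\beta \]
for finitely many $b'_\beta\in C_c^\infty(O)$ and polynomials $e'_\beta$. Evaluating on
$X$ and cancelling $\delta$ gives $F=\sum\hat b'_\beta(q)e'_\beta(p)$. This is the
amplitude of the Lagrangian
\[ \sum_\beta b'_\beta(x)\,e'_\beta(-i\partial_{x_1},\ldots,-i\partial_{x_n})\,
   \varphi_{a_1}(x_1)\cdots\varphi_{a_n}(x_n)\Big|_{x_1=\cdots=x_n=x}. \]
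Summing over the finitely many kernels of $H$ and using lemma \ref{domain} gives
$H=\int\wick{L}$.\hspace*{\fill}$\Box$\medskip

\section{\label{induction}The Lagrangian of a causal operation}

We check that Lagrangians give causal operations, find which Lagrangians have no effect
at first order, and then prove theorem \ref{main} by induction on the power of
$\lambda$.

\begin{lemma}
  \label{easy}Suppose that $L\in\lambda\mathcal L(O)[[\lambda]]$, and define the
  interacting fields by
  \[ \Phi_a(f)=-i\frac{d}{ds}S(L)^{-1}S(L+sf\varphi_a)\Big|_{s=0}. \]
  These commute at spacelike separation. They are equal to $\varphi_a$ outside $J^+(O)$
  and to $S(L)^{-1}\varphi_aS(L)$ outside $J^-(O)$. Moreover $S(L)$ is an operation in
  $O$, and is causal for every $\tau\geqslant\rho$.
\end{lemma}

\begin{proof}
  By the Wick expansion, each kernel occurring in $S(L)$ is obtained from a translation
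  invariant distribution by multiplying by the coefficient functions of $L$ and then
  applying diagonal embeddings and derivatives. It is supported in a power of $O$.
  Differentiating it along simultaneous translations only differentiates the coefficient
  functions, which does not increase the bound on its order. So $S(L)$ is an operation.

  If $f$ and $g$ have spacelike separated supports, then factorization applies to
  $A=sf\varphi_a$, $B=L$, $C=s'g\varphi_b$, and also with $A$ and $C$ exchanged. So
  $S(L)^{-1}S(L+A)$ commutes with $S(L)^{-1}S(L+C)$, and therefore $\Phi_a(f)$ commutes
  with $\Phi_b(g)$. If the support of $f$ misses $J^+(O)$ then $S(L+A)=S(L)S(A)$, and if
  it misses $J^-(O)$ then $S(L+A)=S(A)S(L)$. This gives the two formulas for $\Phi_a$,
  and causality follows from them.
\end{proof}

\begin{lemma}
  \label{trivial}A Lagrangian $L\in\mathcal L(O)$ satisfies $\int\wick{L}=0$ if and only
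  if it is trivial.
\end{lemma}

\begin{proof}
  Trivial Lagrangians obviously give 0. For the converse, write the part of $L$ of degree
  $n$ as a symmetric family, indexed by $a_1,\ldots,a_n$, of elements of
  $C_c^\infty(O)\otimes_{\C}\C[p_1,\ldots,p_n]$. The quotient of this space by the
  multiples of the $p_j^2-m_j^2$ and by the total derivatives is
  $\mathcal P\otimes_{\C[q]}R$. If $\int\wick{L}=0$ then all amplitudes vanish by lemma
  \ref{domain}. So each member of the family is zero in $\mathcal P\otimes_{\C[q]}R$, by
  lemma \ref{injective} with $\mathcal M=R$. This says that $L$ is trivial.
\end{proof}

\noindent\textbf{Proof of theorem \ref{main}\ }
Lemma \ref{easy} shows that $S(L)$ is causal. Conversely let $S$ be causal, and suppose
that we have found $L=\lambda L_1+\cdots+\lambda^{k-1}L_{k-1}$ such that $S$ and $S(L)$
agree modulo $\lambda^k$. For $k=1$ we take $L=0$. Write
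\[ S=S(L)+i\lambda^kH\pmod{\lambda^{k+1}} \]
with $H\in\mathcal A(O)$. Then
\[ S^{-1}\varphi_a(f)S=S(L)^{-1}\varphi_a(f)S(L)-i\lambda^k[H,\varphi_a(f)]
   \pmod{\lambda^{k+1}}. \]
Take the commutator with $\varphi_b(g)$, for $f$ and $g$ as in definition \ref{causal}.
Both $S$ and $S(L)$ are causal with the same $\tau$, so
$[[H,\varphi_a(f)],\varphi_b(g)]=0$. By theorem \ref{linear} we have
$H=\int\wick{L_k}$ for some $L_k\in\mathcal L(O)$. Since
\begin{equation}
  \label{step}S(L+\lambda^kL_k)=S(L)+i\lambda^k\int\wick{L_k}\pmod{\lambda^{k+1}},
\end{equation}
the operations $S$ and $S(L+\lambda^kL_k)$ agree modulo $\lambda^{k+1}$. Continuing in
this way gives $S=S(\sum_k\lambda^kL_k)$.

If $S$ is unitary and $L_1,\ldots,L_{k-1}$ are real, then $S(L)$ is also unitary, so
$H^*=H$. We can then replace $L_k$ by its real part.

Finally, we can always change $L_k$ by a trivial Lagrangian so that it lies in
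$\mathcal L_0$. If two elements of $\lambda\mathcal L_0[[\lambda]]$ give the same
operation, then (\ref{step}) and lemma \ref{trivial} show that the first non-zero
coefficient of their difference is trivial, which is impossible. So the map from
$\lambda\mathcal L_0[[\lambda]]$ is a bijection.\hspace*{\fill}$\Box$\medskip

\begin{corollary}
  Every causal operation $S$ has interpolating fields, defined on the whole of
  spacetime, that commute at spacelike separation and are equal to $\varphi_a$ outside
  $J^+(O)$ and to $S^{-1}\varphi_aS$ outside $J^-(O)$. In particular, causality for one
  $\tau$ implies that the commutator in definition \ref{causal} vanishes for all
  spacelike separated $f$ and $g$ supported outside $J^-(O)$ and $J^+(O)$ respectively.
\end{corollary}

\begin{proof}
  Combine theorem \ref{main} and lemma \ref{easy}.
\end{proof}

\section{Examples}

We give some consequences of the theorems, and an example showing why the region has to
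be bounded.

\begin{example}
  Kicks by smeared fields. Suppose that $H$ is a polynomial in fields $\varphi_a(f)$ with
  $f\in C_c^\infty(O)$, and that some operation $1+i\lambda H+\cdots$, such as
  $e^{i\lambda H}$, is causal. Then $H$ has degree at most 1, as predicted by Jubb
  \cite{Jubb}.

  To see this, note that the kernels of $H$ are smooth, so its amplitudes $F$ decrease
  rapidly at the real points of $X$. Suppose that $n\geqslant2$, and take a real point $p$
  with $q$ spacelike and $p_1\neq0$. There is a one-parameter group of boosts $\Lambda_t$
  fixing $q$ such that $|\Lambda_tp_1|$ grows like $e^t$. By theorem \ref{linear},
  $F(\Lambda_tp)$ is a Laurent polynomial in $e^t$. It decreases faster than any power of
  $e^{-t}$, so it is zero. Hence $F$ vanishes on a non-empty open set of real points, and
  so on all of $X$.
\end{example}

\begin{example}
  First order operations are unobstructed. If $H\in\mathcal A(O)$ is Hermitian and
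  $1+i\lambda H$ is causal modulo $\lambda^2$, then it extends to a unitary operation in
  $O$ that is causal to all orders. This is because $H=\int\wick{L}$ with $L$ real, so we
  can take $S(\lambda L)$.
\end{example}

\begin{example}
  Symmetries. Let $G$ be a compact group of spatial rotations and orthogonal
  transformations of fields of equal mass, and suppose that the $T_n$ are covariant under
  $G$. Then a $G$-invariant causal operation comes from a $G$-invariant Lagrangian. At
  each step of the proof of theorem \ref{main} the operator $H$ is invariant, so we can
  average $L_k$ over $G$.
\end{example}

\begin{example}
  Unbounded regions. For interactions spread over all of space, the linear causality
  condition (\ref{vanish}) has non-local solutions. Take one field and a spatial vector
  $\mathbf a$ with $0<|\mathbf a|\leqslant2\tau$, and put
  $Cu(t,\mathbf x)=u(t,\mathbf x+\mathbf a)+u(t,\mathbf x-\mathbf a)$. Consider the
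  symmetric form
  \[ b(u,v)=\int_{t=0}\bigl(Cu\,\partial_tv+Cv\,\partial_tu\bigr)\,d\mathbf x \]
  on solutions with compactly supported Cauchy data. Up to sign it is the symplectic
  pairing of $Cu$ with the time reflection of $v$. If $x$ and $y$ are spacelike separated
  with $x^0>\tau$ and $y^0<-\tau$, then
  \[ |\mathbf x-\mathbf y\pm\mathbf a|>x^0+|y^0|-2\tau>\bigl|x^0-|y^0|\bigr| , \]
  so the translates of $x$ are still spacelike separated from the reflection of $y$.
  Therefore $b$ satisfies (\ref{vanish}). However at total momentum $(2\omega,\mathbf 0)$
  its amplitude is a multiple of $\cos(\mathbf p_1\cdot\mathbf a)$, which is not a
  polynomial on the sphere $|\mathbf p_1|^2=\omega^2-m^2$. Informally, this interaction
  reverses a spreading wave so that it refocuses, and can then displace it without leaving
  the light cone. Theorem \ref{linear} shows that nothing of this sort can be done inside
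  a bounded region.
\end{example}

\end{document}
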